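\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\N}{\mathrm{N}}
\newcommand{\oh}{\tfrac12}
\newcommand{\OK}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

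\begin{document}

\title[Large Sha groups in families of quadratic twists]{On large Tate-Shafarevich groups in families of quadratic twists of CM elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over an imaginary quadratic field $K$, with complex multiplication by an order of $K$. We prove, unconditionally, that at least half of the quadratic twists $E_d/K$ have rank zero and a Tate-Shafarevich group of order $(\N d)^{1/2+o(1)}$, which is about the fourth root of the norm of the conductor. More precisely, the joint distribution of the logarithms of the central $L$-value and of this order is bounded below by one half of the expected Gaussian law. For a product of $R$ non-isogenous such curves, the proportion of twists with a large Tate-Shafarevich group is at least $R/(R+1)$.
\end{abstract}

\maketitle

\section{Introduction}

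A basic problem in the arithmetic of elliptic curves is to find the typical size of the Tate-Shafarevich group. Hindry's analogue of the Brauer-Siegel theorem \cite{Hi} suggests that in rank zero its order is usually at least a power of the conductor. For quadratic twists over $\mathbb{Q}$, Radziwi\l\l{} and Soundararajan \cite{RS1} used the log-normal law of Keating and Snaith \cite{KS} to predict that $\log(|\Sha(E_d)|/\sqrt{|d|})$ is Gaussian, and they proved the corresponding upper bound for the analytic order of $\Sha$. Lower bounds are harder, because very small non-zero central values have to be excluded. Under the generalised Riemann hypothesis (GRH), they obtained a quarter of the Gaussian mass for the central values \cite{RS2}. Wong \cite[Sec.~6]{Wo} obtained the same proportion for the joint law with $|\Sha|$, assuming GRH and the Birch and Swinnerton-Dyer conjecture (BSD).

Without GRH, moments and resonance give large orders only on sets of twists that are not known to have positive density \cite{MM,HH}, and descent gives subgroups of order $|d|^{o(1)}$ (see, e.g., \cite{BKLS}). As far as we know, it has remained open whether there is any elliptic curve over a number field for which a positive proportion of the twists have $|\Sha|$ as large as a fixed power of the conductor. We shall prove this, with the expected exponent, for every CM elliptic curve defined over its field of complex multiplication.

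Let $K\subset\mathbb{C}$ be an imaginary quadratic field with ring of integers $\OK$, discriminant $D$ and norm $\N$. Let $E/K$ have complex multiplication by an order of $K$, so that $K$ has class number one. For instance, $E$ may be the base change of any CM elliptic curve over $\mathbb{Q}$. Let $\F$ be the set of square-free elements of $\OK$, and put
$$
\F_X=\{d\in\F: X<\N d\le 2X\}.
$$
For $d\in\F$, let $E_d/K$ be the twist of $E$ by the character $\chi_d$ of $K(\sqrt d)/K$. By Deuring's theorem, there is a unitary Hecke character $\psi$ of $K$ such that
$$
L(s,E_d)=L(s,\psi\chi_d)L(s,\overline\psi\chi_d),
$$
where the central point is $s=\oh$. If $L(\oh,E_d)\ne0$, then $E_d(K)$ and $\Sha(E_d)=\Sha(E_d/K)$ are finite, and the BSD formula for $E_d$ is a theorem \cite{Ru,BF}.

The group $\Gamma=\mathrm{Gal}(K(E[2])/K)$ is abelian, so it has order at most $3$. Let $c(g)$ be the number of points of $E[2]$ fixed by $g\in\Gamma$, and define
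$$
\mu(E)=-\frac1{|\Gamma|}\sum_{g\in\Gamma}\log c(g),\qquad
\nu(E)=\frac1{|\Gamma|}\sum_{g\in\Gamma}(\log c(g))^2,\qquad
\sigma(E)^2=2+\nu(E).
$$
The possible values are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|}
\hline
$|\Gamma|$ & $1$ & $2$ & $3$\\ \hline
$\mu(E)$ & $-2\log2$ & $-\frac32\log2$ & $-\frac23\log2$\\ \hline
$\nu(E)$ & $4(\log2)^2$ & $\frac52(\log2)^2$ & $\frac43(\log2)^2$\\ \hline
\end{tabular}
\end{center}
\smallskip
Let $\Xi_E$ be the centred Gaussian measure on $\mathbb{R}^2$ whose coordinates have variance $1$ and covariance $\sqrt2/\sigma(E)$. When $L(\oh,E_d)\neq0$ and $\N d\ge20$, set
$$
\ell_E(d)=\frac{\log L(\oh,E_d)}{\sqrt{2\log\log \N d}},\qquad
s_E(d)=\frac{\log(|\Sha(E_d)|/\sqrt{\N d})-\mu(E)\log\log \N d}{\sigma(E)\sqrt{\log\log \N d}}.
$$
Our main result needs no unproved hypothesis.

\begin{thm}\label{main}
Let $E/K$ be as above, and let $X\to\infty$.

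\noindent{\rm (i)} For every fixed open rectangle $\mathcal{B}\subset\mathbb{R}^2$,
$$
\#\{d\in\F_X: L(\oh,E_d)\ne0,\ (\ell_E(d),s_E(d))\in\mathcal{B}\}
\ge\big(\oh\,\Xi_E(\mathcal{B})+o(1)\big)\#\F_X.
$$

\noindent{\rm (ii)} For every fixed $a\in\mathbb{R}$,
$$
\#\{d\in\F_X: L(\oh,E_d)\ne0,\ s_E(d)>a\}
\le\Big(\frac1{\sqrt{2\pi}}\int_a^\infty e^{-t^2/2}\,dt+o(1)\Big)\#\F_X.
$$
\end{thm}

For $\varepsilon>0$, let $\mathcal{G}(E,\varepsilon)$ be the set of $d\in\F$ for which $E_d(K)$ is finite and
$$
(\log\N d)^{\mu(E)-\varepsilon}\le\frac{|\Sha(E_d)|}{\sqrt{\N d}}\le(\log\N d)^{\mu(E)+\varepsilon}.
$$
Letting $\mathcal{B}$ exhaust the plane, and ordering $\F$ by the norm, we obtain the following.

\begin{corollary}\label{cor}
For every $\varepsilon>0$, the set $\mathcal{G}(E,\varepsilon)$ has lower density at least $\oh$ in $\F$.
\end{corollary}

The conductor of $E_d$ has norm $\asymp(\N d)^2$, so this answers the question above. With several curves, the proportion can be brought as close to one as we please.

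\begin{thm}\label{many}
Let $E^1,\dots,E^R$ be elliptic curves over $K$, each with complex multiplication by an order of $K$, no two of which are isogenous over $K$. For every $\varepsilon>0$, the set $\bigcup_{i\le R}\mathcal{G}(E^i,\varepsilon)$ has lower density at least $R/(R+1)$ in $\F$. In particular, the twists of $A=E^1\times\dots\times E^R$ satisfy $|\Sha(A_d/K)|\ge(\N d)^{1/2-\varepsilon}$ on a set of at least this lower density.
\end{thm}

\noindent{\bf Remark.}
(i) Over $K$, the value $L(\oh,E_d)$ is the squared modulus of an $L$-value of degree one, and two moments of the latter can be mollified. Castillo, de Faveri and Dunn \cite{CFD} used this feature to show that a positive proportion of the quartic twists of $y^2=x^3-x$ over $\mathbb{Q}(i)$ have rank zero. Theirs is the closest unconditional work known to us; see also \cite{Ga} for quadratic Hecke $L$-functions. Non-vanishing can be approached through Selmer groups as well \cite{Sm}. By itself, however, it gives no lower bound for $|\Sha|$.

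\noindent (ii) We follow the principle of \cite{RS2}: a proof of non-vanishing that survives the insertion of short sums over primes also gives the size of the non-zero values. A version of this principle for mollifiers is announced in \cite{RS2}, and central limit theorems weighted by mollified values appear in \cite{BELP}. The treatment of Tamagawa numbers comes from \cite{RS1}, and the use of the Cram\'er-Wold device for the joint law comes from \cite{Wo}.

\noindent (iii) Our evaluation of twisted moments adapts the method of Soundararajan \cite{So}. Taking the real part of the mollified value amounts to using a two-piece mollifier, as in \cite{MV}. In our family the square of the root number is an angular character of $d$. The cross term is therefore no harder than the other terms, and this gives the constant $\oh$.

\smallskip
Section \ref{notation} fixes notation and states two key propositions, from which the theorems are deduced in Section \ref{proofs}. The propositions are proved in Sections \ref{poisson} and \ref{moments}. Section \ref{final} describes what remains open.

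\section{Notation and the key propositions}\label{notation}

Fix $E=E^1,E^2,\dots,E^R$ as in Theorem \ref{many}, with Hecke characters $\psi=\psi_1,\psi_2,\dots,\psi_R$. We write $\log_2X=\log\log X$ and $\log_3X=\log\log_2X$. Implied constants may depend on the curves, on the fixed auxiliary functions, and on $\varepsilon$, whose value may change from line to line.

Choose a non-zero square $q\in\OK$ divisible by $8$ and by the conductors of all the $\psi_i$. Each $d\in\F$ is the product of an element coprime to $q$ and one of finitely many square-free divisors $d'$ of $q$. Twisting all the curves by $d'$ changes neither their constants $\mu,\nu$ nor the hypothesis of Theorem \ref{many}. Hence, after replacing $q$ by a power, it is enough to prove the theorems for each family
$$
\F(d_0)=\{d\in\F: d\equiv d_0 \ (\mathrm{mod}\ q)\},\qquad (d_0,q)=1.
$$
For such $d$, the ratio $d/d_0$ is a square in $K_\fp$ for every $\fp\mid q$.

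From now on, \emph{sums and products over ideals are restricted to integral ideals coprime to $q$}, unless stated otherwise. For $0\ne k\in\OK$, put $\chi_k(\fn)=(\frac k\fn)$. A Hecke character $\xi$ modulo $q$ has \emph{frequency} $m$ if $\xi((\alpha))=(\alpha/|\alpha|)^m$ whenever $\alpha\equiv1\pmod q$. We write
$$
L^q(s,\xi\chi_k)=\sum_\fn\xi(\fn)\chi_k(\fn)\N\fn^{-s},
$$
which is entire if $m\ne0$. Each $\psi_i$ has frequency $1$. The $\psi_i$ are distinct because the curves are not isogenous. Let $\Psi=\{\psi_1,\overline\psi_1,\dots,\psi_R,\overline\psi_R\}$.

Let $\Phi\ne0$ be smooth, non-negative and supported in $[\frac12,\frac52]$, and put $\phi(s)=\int\Phi(t)t^s\,dt/\int\Phi(t)\,dt$. We average over the family by
$$
\av{f}=\frac1{\mathcal{X}}\sum_{d\in\F(d_0)}f(d)\Phi\Big(\frac{\N d}X\Big),\qquad
\mathcal{X}=\frac{2\pi X}{\sqrt{|D|}\,\N q}\prod_\fp\Big(1-\frac1{\N\fp^2}\Big)\int\Phi(t)\,dt.
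$$
Let $\XX(\fp)$ be independent random variables, equal to $0$ with probability $1/(\N\fp+1)$, and otherwise equal to $\pm1$ with equal probabilities. Extend $\XX$ completely multiplicatively. For an expression in the values of $\chi_d$, the symbol $\E$ denotes its expectation after $\chi_d$ is replaced by $\XX$. For a Dirichlet series, the expectation is taken term by term. Thus
\begin{equation}\label{model}
\E\,\chi_d(\fn)=\mathbf{1}_{\fn=\square}\prod_{\fp\mid\fn}\Big(1+\frac1{\N\fp}\Big)^{-1}.
\end{equation}

Let $G$ be holomorphic in $\Re s>-\frac14$ and of rapid decay in vertical strips. For $1\le\Delta\le\log X$, $r\in\{0,1,2\}$ and $\xi_1,\dots,\xi_r\in\Psi$, define
\begin{equation}\label{defD}
\mathcal{D}(d)=\mathcal{D}_{\xi_1,\dots,\xi_r}(d)
=\frac1{2\pi i}\int_{(3)}\prod_{i\le r}L^q(\oh+s,\xi_i\chi_d)\,(\Delta\N d)^sG(s)\frac{ds}s.
\end{equation}

\begin{prop}\label{key}
Fix $0<\kappa<1$ and an even integer $j$. Let
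$$
B(d)=\sum_{\N\fl\le X^{1-\kappa}}\frac{b(\fl)\chi_d(\fl)}{\sqrt{\N\fl}},
$$
where $b$ is supported on cube-free ideals and $b(\fl)\ll_\varepsilon X^\varepsilon$. Then
$$
\cE(s)=\E\Big[B(d)\prod_{i\le r}L^q(\oh+s,\xi_i\chi_d)\Big]
$$
converges absolutely for $\Re s>0$, and continues to $\Re s\ge-\frac18$ with no pole except possibly at $s=0$. Moreover,
$$
\av{(d/|d|)^jB(d)\mathcal{D}(d)}
=\mathbf{1}_{j=0}\Res_{s=0}\Big(\cE(s)(\Delta X)^s\frac{\phi(s)G(s)}s\Big)+O(X^{-\kappa/10}).
$$
\end{prop}

For $r=0$ and $G(s)=e^{s^2}$, we have $\mathcal{D}(d)=1+O(X^{-2})$. So, for the same polynomials $B$,
\begin{equation}\label{plain}
\av{B}=\E B+O(X^{-\kappa/10}).
\end{equation}

Next, put $z=X^{1/(\log_2X)^3}$ and $J=(\log_2X)^2$, so that $z^J=X^{o(1)}$. With $c(\fp)=|E(\OK/\fp)[2]|$ and $\xi\in\Psi$, define
$$
\cP_\xi(d)=\sum_{\N\fp\le z}\frac{\xi(\fp)\chi_d(\fp)}{\sqrt{\N\fp}},\qquad
\cC(d)=\sum_{\N\fp\le z}\Big(1-\chi_d(\fp)^2-\frac1{\N\fp+1}\Big)\log c(\fp),
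$$
$$
\mathbf{V}(d)=(V_1(d),V_2(d))=\bigg(\frac{2\Re\cP_\psi(d)}{\sqrt{2\log_2X}},\ \frac{\cC(d)}{\sqrt{\nu(E)\log_2X}}\bigg).
$$
By Hecke's prime number theorem, $\sum_\fp\xi(\fp)/\N\fp$ converges for every non-principal $\xi$ modulo $q$ of any frequency. By the Chebotarev density theorem,
\begin{equation}\label{cheb}
\sum_{\N\fp\le z}\frac{\log c(\fp)}{\N\fp}=-\mu(E)\log_2X+O(\log_3X),\qquad
\sum_{\N\fp\le z}\frac{(\log c(\fp))^2}{\N\fp}\sim\nu(E)\log_2X.
\end{equation}

Fix $0<\theta<\oh$ and a smooth real function $h$, compactly supported in $(-\infty,\theta)$, with $h(0)=1$. Put
$$
I=\int_0^\infty h'(t)^2\,dt.
$$
By approximating $\max(1-2t,0)$ on $t\ge0$, we can make $I$ as close to $2$ as we wish. Our mollifier is the product of
$$
M^\flat_\xi(d)=\sum_{\substack{\fp\mid\fm\Rightarrow\N\fp\le z\\ \omega(\fm)\le J}}\frac{\mu(\fm)\xi(\fm)\chi_d(\fm)}{\sqrt{\N\fm}}
\quad\text{and}\quad
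M^\sharp_\xi(d)=\sum_{\fp\mid\fm\Rightarrow\N\fp>z}\frac{\mu(\fm)\xi(\fm)\chi_d(\fm)}{\sqrt{\N\fm}}\,h\Big(\frac{\log\N\fm}{\log X}\Big),
$$
where $\mu(\fm)$ is the M\"obius function and $\omega(\fm)$ is the number of prime factors of $\fm$. The mollified value is
$$
Z_\xi(d)=L^q(\oh,\xi\chi_d)M^\flat_\xi(d)M^\sharp_\xi(d).
$$
Note that $Z_{\overline\xi}=\overline{Z_\xi}$. Let $\mathcal{N}$ be the standard Gaussian measure on $\mathbb{R}^2$.

\begin{prop}\label{mollified}
Let $Q$ be a fixed real polynomial in two variables, let $m_Q=\int Q\,d\mathcal{N}$, and let $\xi,\xi'\in\Psi$. As $X\to\infty$, the following hold.

\noindent{\rm (a)} For $r=0,1,2$, we have $\langle Q(\mathbf{V})Z_\xi^r\rangle\to m_Q$.

\noindent{\rm (b)} We have $\langle Q(\mathbf{V})|Z_\xi|^2\rangle\to(1+I)m_Q$.

\noindent{\rm (c)} If $\xi'\ne\overline\xi$, then $\langle Z_\xi Z_{\xi'}\rangle\to1$.

\noindent{\rm (d)} Both $\langle|M^\sharp_\xi|^2\rangle$ and $\langle|L^q(\oh,\xi\chi_d)M^\flat_\xi|^2\rangle$ are $O((\log_2X)^3)$.
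\end{prop}

\section{Proof of the main theorems}\label{proofs}

We first show that $\cP_\psi$ and $\cC$ determine the central value and the order of $\Sha$, as long as the mollified value is not small.

\begin{lemma}\label{approx}
Fix $\delta>0$. For all but $o(X)$ of the $d\in\F(d_0)\cap\F_X$ with $L(\oh,E_d)\neq0$, we have
\begin{align}
\log L(\oh,E_d)&\le2\Re\cP_\psi(d)+O(\log_3X),\label{Lapprox}\\
\log\frac{|\Sha(E_d)|}{\sqrt{\N d}}-\mu(E)\log_2X&\le2\Re\cP_\psi(d)-\cC(d)+O((\log_3X)^2),\label{Sapprox}
\end{align}
and both hold with $=$ in place of $\le$ if $|Z_\psi(d)|\ge\delta$.
\end{lemma}

\begin{proof}
For $\xi\in\Psi$, put $x_\fp=\xi(\fp)\chi_d(\fp)/\sqrt{\N\fp}$ and $\Pi_\xi=\prod_{\N\fp\le z}(1-x_\fp)$. Then $M^\flat_\xi$ is the sum of the coefficients of $t^n$, for $n\le J$, in $\prod_{\N\fp\le z}(1-tx_\fp)$. Since $|1-w|\le\exp(-\Re w+\oh|w|^2)$ for all complex $w$, Cauchy's estimate on $|t|=2$ gives
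\begin{equation}\label{trunc}
|M^\flat_\xi-\Pi_\xi|\ll2^{-J}(\log X)^2e^{2|\cP_\xi|}.
\end{equation}
As $\xi^2$ is non-principal, $\sum_{\N\fp\le z}x_\fp^2\ll1+\sum_{\fp\mid d}1/\N\fp\ll\log_3X$. Hence
$$
\log|\Pi_\xi|=-\Re\cP_\xi+O(\log_3X).
$$

Take $\xi=\psi$, and choose $\Phi$ to be $1$ on $[1,2]$. By \eqref{plain}, we have $\langle|\cP_\psi|^2\rangle\ll\log_2X$. This, Proposition \ref{mollified}(d) and Markov's inequality show that, apart from $o(X)$ exceptions,
$$
|\cP_\psi|\le\log_2X,\qquad|M^\sharp_\psi|\le(\log_2X)^2,\qquad|L^q(\oh,\psi\chi_d)M^\flat_\psi|\le(\log_2X)^2.
$$
Since $2^{-J}$ is smaller than every negative power of $\log X$, the first bound gives $\log|M_\psi^\flat|=-\Re\cP_\psi+O(\log_3X)$. As $L(\oh,E_d)\asymp|L^q(\oh,\psi\chi_d)|^2$, the third bound now gives \eqref{Lapprox}. If $|Z_\psi|\ge\delta$, the second bound gives $|L^q(\oh,\psi\chi_d)M^\flat_\psi|\ge\delta(\log_2X)^{-2}$, and the reverse inequality follows.

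Burungale and Flach \cite[Corollary 1]{BF}, completing the work of Rubin \cite{Ru}, proved that if $L(\oh,E_d)\ne0$, then $E_d(K)$ and $\Sha(E_d)$ are finite and
$$
L(\oh,E_d)=\frac{\Omega(E_d)\,\mathrm{Tam}(E_d)\,|\Sha(E_d)|}{|E_d(K)|^2}.
$$
Here $\mathrm{Tam}(E_d)$ is the product of all the Tamagawa numbers, and $\Omega(E_d)$ is a constant depending on $K$ times the area of $E_d(\mathbb{C})$ for a N\'eron differential. Their statement is for maximal orders, and the general case follows from isogeny invariance \cite{Ca}.

The torsion of $E_d(K)$ is bounded. Up to finitely many possible factors, the period lattice of $E_d$ is $d^{-1/2}$ times that of $E$, so $\Omega(E_d)\asymp|d|^{-1}=(\N d)^{-1/2}$. At $\fp\mid d$, the curve $E_d$ has type $\mathrm{I}_0^*$ and Tamagawa number $c(\fp)$. At the primes dividing $q$, the Tamagawa numbers depend only on $d_0$. Therefore
$$
\log\frac{|\Sha(E_d)|}{\sqrt{\N d}}=\log L(\oh,E_d)-\sum_{\fp\mid d}\log c(\fp)+O(1).
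$$
The mean number of $\fp\mid d$ with $\N\fp>z$ is $\ll\sum_{z<\N\fp\le2X}1/\N\fp\ll\log_3X$. So, apart from $o(X)$ exceptions, these primes contribute $O((\log_3X)^2)$. By \eqref{cheb}, the other primes contribute $\cC(d)-\mu(E)\log_2X+O(\log_3X)$ to the sum. The assertions about \eqref{Sapprox} follow.
\end{proof}

The next lemma shows that prescribing $\mathbf{V}(d)$ does not reduce our lower bound for the chance that $Z_\psi(d)$ is large.

\begin{lemma}\label{cond}
Let $\lambda=1+I/2$ and $0<\delta<1$. For every parallelogram $\mathcal{R}\subset\mathbb{R}^2$,
$$
\av{\mathbf{1}_{\mathbf{V}\in\mathcal{R}}\,\mathbf{1}_{|Z_\psi|\ge\delta}}
\ge\Big(1-\frac{1-1/\lambda}{(1-\delta/\lambda)^2}\Big)\mathcal{N}(\mathcal{R})+o(1).
$$
\end{lemma}

\begin{proof}
Put $Y=\Re Z_\psi$, so that $Y^2=\oh|Z_\psi|^2+\oh\Re (Z_\psi^2)$. By Proposition \ref{mollified}(a) and (b),
$$
\av{Q(\mathbf{V})}\to m_Q,\qquad \av{Q(\mathbf{V})Y}\to m_Q,\qquad\av{Q(\mathbf{V})Y^2}\to\lambda m_Q.
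$$
Hence $\langle Q(\mathbf{V})(1-Y/\lambda)^2\rangle\to(1-1/\lambda)m_Q$.

Take $Q$ to be a power of a real linear form. The method of moments and the Cram\'er-Wold device show that the law of $\mathbf{V}$ converges weakly to $\mathcal{N}$. They also show that its law under the non-negative weight $(1-Y/\lambda)^2$ converges weakly to $(1-1/\lambda)\mathcal{N}$. This weight is at least $(1-\delta/\lambda)^2$ when $|Z_\psi|<\delta$. Thus
$$
\av{\mathbf{1}_{\mathbf{V}\in\mathcal{R}}\,\mathbf{1}_{|Z_\psi|<\delta}}\le\frac{1-1/\lambda}{(1-\delta/\lambda)^2}\,\mathcal{N}(\mathcal{R})+o(1),
$$
and we subtract this from $\langle\mathbf{1}_{\mathbf{V}\in\mathcal{R}}\rangle=\mathcal{N}(\mathcal{R})+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The invertible linear map
$$
T(v_1,v_2)=\Big(v_1,\ \frac{\sqrt2\,v_1-\sqrt{\nu(E)}\,v_2}{\sigma(E)}\Big)
$$
carries $\mathcal{N}$ to $\Xi_E$. If $|Z_\psi(d)|\ge\delta$, then $L(\oh,E_d)\ne0$, and Lemma \ref{approx} gives $(\ell_E(d),s_E(d))=T\mathbf{V}(d)+o(1)$ outside a set of size $o(X)$. Apply Lemma \ref{cond} with $\mathcal{R}=T^{-1}\mathcal{B}'$, for a compact rectangle $\mathcal{B}'\subset\mathcal{B}$, and with $\Phi\le\mathbf{1}_{[1,2]}$. After letting $X\to\infty$, let $\Phi$ approach $\mathbf{1}_{[1,2]}$, let $\mathcal{B}'$ exhaust $\mathcal{B}$, and let $\delta\to0$ and $I\to2$. The constant in Lemma \ref{cond} tends to $\oh$, which proves (i).

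By \eqref{Sapprox}, $s_E(d)$ is at most the second coordinate of $T\mathbf{V}(d)$ plus $o(1)$, apart from $o(X)$ exceptions. That coordinate is asymptotically a standard Gaussian, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Put $Y=R^{-1}\sum_{i\le R}\Re Z_{\psi_i}$ and $\lambda=1+I/(2R)$. Proposition \ref{mollified} gives
$$
\av{\Re Z_{\psi_i}}\to1,\qquad\av{\Re Z_{\psi_i}\Re Z_{\psi_{i'}}}\to1+\tfrac I2\mathbf{1}_{i=i'}.
$$
So $\av{Y}\to1$ and $\langle Y^2\rangle\to\lambda$. Using the weight $(1-Y/\lambda)^2$ as before, we find that $Y\ge\delta$ for a proportion at least $1/\lambda-O(\delta)+o(1)$ of the family. For each such $d$, some $|Z_{\psi_i}(d)|$ is at least $\delta$.

Lemma \ref{approx} applies to each of the $R$ curves. For each of them, the right side of \eqref{Sapprox} is $O((\log_2X)^{2/3})$ for almost all $d$, by the convergence in law of the corresponding $\mathbf{V}$. Hence all but $o(X)$ of these $d$ lie in some $\mathcal{G}(E^i,\varepsilon)$. Finally, $1/\lambda\to R/(R+1)$ as $I\to2$.
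\end{proof}

\section{Proof of Proposition \ref{key}}\label{poisson}

Put $H=X^{1-\kappa}$ and $A=X^{\kappa/8}$. Let $a=\xi_1*\dots*\xi_r$ be the Dirichlet convolution, so that $|a(\fp^n)|\le n+1$. We begin with two standard tools.

\begin{lemma}\label{sieve}
Let $U\ge1$ and $|x_\fl|\le1$. Let $\xi$ be a fixed Hecke character modulo $q$ of non-zero frequency, and let $\oh\le\Re u\le1$. Then
$$
\sum_{\substack{k\in\F\\ \N k\le U}}\bigg|\sum_{\N\fl\le H}\frac{x_\fl\chi_k(\fl)}{\sqrt{\N\fl}}\bigg|^2\ll(UH)^\varepsilon(U+H),\qquad
\sum_{\substack{k\in\F\\ \N k\le U}}|L^q(u,\xi\chi_k)|^4\ll U^{1+\varepsilon}(1+|u|)^3.
$$
\end{lemma}

\begin{proof}
Goldmakher and Louvel \cite[Theorem 1.1]{GL} extended Heath-Brown's quadratic large sieve to number fields. Their theorem gives, for any $U,H\ge1$ and any $y_\fl$ supported on square-free ideals,
$$
\sum_{k\in\F,\ \N k\le U}\Big|\sum_{\N\fl\le H}y_\fl\chi_k(\fl)\Big|^2\ll(UH)^\varepsilon(U+H)\sum_\fl|y_\fl|^2.
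$$
To put it in this form, fix the part of $k$ composed of primes dividing $q$, and fix the class modulo $q$ of the remaining part. Then $\chi_k$ is a fixed character times a member of the Hecke family in \cite[Sec.~2]{GL}, and reciprocity exchanges the two variables.

The first bound follows on writing $\fl=\fl_1\fl_2^2$, with $\fl_1$ square-free, and applying Minkowski's inequality to the sum over $\fl_2$. For the second, the approximate functional equation expresses the $L$-value through sums of length at most $(U(1+|u|)^2)^{1/2+\varepsilon}$. Separate the conductor by Mellin inversion, and apply the first bound to the squares of these sums.
\end{proof}

For $x\in\mathbb{C}$, let $e(x)=\exp(2\pi i(x-\overline x)/\sqrt D)$. The lattice $\OK$ is self-dual for the pairing $e(xy)$. For $n\in\OK$ coprime to $q$ and $k\in\OK$, put
$$
\tau_k(n)=\sum_{x\bmod n}\Big(\frac xn\Big)e\Big(\frac{kx}n\Big),\qquad
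\gamma(n)=\frac1{|n|}\sum_{x\bmod n}e\Big(\frac{x^2}n\Big).
$$
Then $|\gamma(n)|=1$. Hecke's reciprocity law for Gauss sums \cite[Ch.~VIII]{He} reads $\gamma(n)=\frac18\sum_{x\bmod4}e(-nx^2/4)$. In particular, $\gamma(n)$ depends only on $n$ modulo $4$.

\begin{lemma}\label{gauss}
For $k\ne0$, the quotient $g_k(\fn)=\tau_k(n)/(\gamma(n)|n|)$ depends only on $\fn=(n)$ and is multiplicative. If $P=\N\fp$, $\fp^v\,\|\,k$ and $\beta\ge1$, then
$$
g_k(\fp^\beta)=
\begin{cases}
P^{\beta/2}(1-1/P)&\text{if $\beta\le v$ is even,}\\
-P^{\beta/2-1}&\text{if $\beta=v+1$ is even,}\\
\pm P^{(\beta-1)/2}&\text{if $\beta=v+1$ is odd,}\\
0&\text{otherwise.}
\end{cases}
$$
If $v=0$, then $g_k(\fp)=\chi_k(\fp)$.
\end{lemma}

\begin{proof}
This is the analogue of \cite[Lemma 2.3]{So}. Multiplying $n$ by a unit $\eta$ multiplies both $\tau_k(n)$ and $\gamma(n)$ by $(\frac\eta n)$. For coprime $m,n$, both functions satisfy $f(mn)=(\frac mn)(\frac nm)f(m)f(n)$. This proves the first assertion.

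Let $\fp=(\varpi)$. Then $\gamma(\varpi^\beta)$ is $1$ or $\gamma(\varpi)$ according as $\beta$ is even or odd, and $\tau_1(\varpi)=\gamma(\varpi)\sqrt P$. Splitting $x$ into classes modulo $\varpi$ shows that $\tau_k(\varpi^\beta)$ vanishes if $\beta>v+1$. Otherwise it equals $P^{\beta-1}\sum_{x\bmod\varpi}(\frac x\varpi)^\beta e(kx/\varpi^\beta)$, and the values follow.
\end{proof}

The formulas for $B(d)$ and $\mathcal{D}(d)$ make sense for every $d\ne0$. We detect square-free $d$ by $\sum_{\alpha^2\mid d}\mu(\alpha)$, where $\alpha$ runs over one generator of each ideal. This gives
$$
\mathcal{X}\av{(d/|d|)^jB(d)\mathcal{D}(d)}=S_1+S_2,
$$
where $S_1$ contains the terms with $\N\alpha\le A$, and $S_2$ contains the rest.

\subsection{The terms with large $\alpha$}
In $S_2$, write $d=d_1d_2^2$ with $d_1\in\F$. Then $\alpha\mid d_2$, so $A<\N d_2\ll\sqrt X$, and there are $O(X^\varepsilon)$ choices of $\alpha$ for each $d$. Move the line in \eqref{defD} to $\Re s=\varepsilon$, and bound the Euler factors at the primes dividing $d_2$ by $O(X^\varepsilon)$. For fixed $d_2$, Lemma \ref{sieve} gives
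$$
\sum_{d_1}|\mathcal{D}(d_1d_2^2)|^2\ll\frac{X^{1+\varepsilon}}{(\N d_2)^2},\qquad
\sum_{d_1}|B(d_1d_2^2)|^2\ll X^\varepsilon\Big(\frac X{(\N d_2)^2}+H\Big).
$$
By the Cauchy-Schwarz inequality and summation over $d_2$,
\begin{equation}\label{S2}
S_2\ll X^\varepsilon\big(X/A+\sqrt{XH}\big)\ll X^{1-\kappa/8+\varepsilon}.
\end{equation}

\subsection{Poisson summation}
Put $W_s(x)=\Phi(|x|^2)|x|^{2s}(x/|x|)^j$ and $\widehat W_s(y)=\int_{\mathbb{C}}W_s(x)e(-xy)\,dx$, where the measure gives $\OK$ covolume $1$. Writing $d=\alpha^2m$, we have
$$
S_1=\frac1{2\pi i}\int_{(3)}(\Delta X)^s\sum_{\N\alpha\le A}\mu(\alpha)\sum_{(\fn\fl,\alpha)=1}\frac{a(\fn)b(\fl)}{\N\fn^{1/2+s}\N\fl^{1/2}}
\sum_{m\equiv m_0\,(\mathrm{mod}\ q)}\Big(\frac m{\fn\fl}\Big)W_s\Big(\frac{\alpha^2m}{\sqrt X}\Big)G(s)\frac{ds}s,
$$
where $\alpha^2m_0\equiv d_0\pmod q$. Let $n$ generate $\fn\fl$, and let $n^*$ be its inverse modulo $q$. We apply Poisson summation modulo $qn$. Since $q$ is a square, the sum over $m$ equals
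\begin{equation}\label{PS}
\frac X{\N(\alpha^2qn)}\sum_{k\in\OK}\tau_k(n)\,e\Big(\frac{km_0n^*}q\Big)\widehat W_s\Big(\frac{k\sqrt X}{\alpha^2qn}\Big).
\end{equation}

\subsection{The term $k=0$}
If $j\ne0$, then $\widehat W_s(0)=0$. If $j=0$, then
$$
\widehat W_s(0)=\frac{2\pi}{\sqrt{|D|}}\,\phi(s)\int\Phi(t)\,dt.
$$
Also, $\tau_0(n)/\N n=\mathbf{1}_{\fn\fl=\square}\prod_{\fp\mid\fn\fl}(1-1/\N\fp)$. The sum over $\fn\fl=\square$ converges absolutely for $\Re s>0$, and the sum of its absolute values is $O(X^\varepsilon)$ on $\Re s=\varepsilon$. On that line we extend the sum over $\alpha$ to all ideals, with an error $O(X^{1+\varepsilon}/A)$. By \eqref{model}, what remains is
\begin{equation}\label{diag}
\mathbf{1}_{j=0}\,\frac{\mathcal{X}}{2\pi i}\int_{(\varepsilon)}\cE(s)(\Delta X)^s\phi(s)G(s)\frac{ds}s.
\end{equation}

For each $\fl$, the expectation $\E[\chi_d(\fl)\prod_iL^q(\oh+s,\xi_i\chi_d)]$ is an Euler product. For $\Re s\ge-\frac18$ and $P=\N\fp$, its factor at $\fp\nmid\fl$ is
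$$
1+P^{-1-2s}\sum_{i\le i'}\xi_i\xi_{i'}(\fp)+O(P^{-3/2}).
$$
Its factor is $O(P^{-3/8})$ if $\fp\,\|\,\fl$, and $O(1)$ if $\fp^2\,\|\,\fl$. So it equals $\prod_{i\le i'}L^q(1+2s,\xi_i\xi_{i'})$ times an absolutely convergent product, which proves the continuation of $\cE$. Writing $\fl=\fl_1\fl_2^2$ with $\fl_1\fl_2$ square-free, we obtain on $\Re s=-\frac18$ that
$$
\cE(s)\ll X^\varepsilon(1+|s|)^{O(1)}\sum_{\N(\fl_1\fl_2^2)\le H}\N\fl_1^{-7/8}\N\fl_2^{-1}\ll X^\varepsilon H^{1/8}(1+|s|)^{O(1)}.
$$
Moving \eqref{diag} to this line gives $\mathcal{X}$ times the asserted main term, with an error $O(X^{1-\kappa/8+\varepsilon})$.

\subsection{The terms $k\neq0$}
By a rotation, $\widehat W_s(y)=(y/|y|)^{-j}\widehat W_s(|y|)$. Mellin inversion therefore gives, for $y\ne0$ and $\omega>0$,
$$
\widehat W_s(y)=\Big(\frac y{|y|}\Big)^{-j}\frac1{2\pi i}\int_{(\omega)}F(s,w)|y|^{-2w}\,dw,\qquad
F(s,w)=\int_0^\infty\widehat W_s(\sqrt t)\,t^{w-1}\,dt.
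$$
The function $F$ is holomorphic for $\Re w>0$. The Schwartz seminorms of $\widehat W_s$ grow polynomially with $|s|$ in vertical strips. Integrating by parts, we deduce that for every $C$,
\begin{equation}\label{decay}
G(s)F(s,w)\ll_C(1+|s|)^{-C}(1+|w|)^{-C}\qquad(0\le\Re s\le3,\ \ \oh\le\Re w\le2).
\end{equation}

Substitute $\tau_k(n)=\gamma(n)|n|g_k(\fn\fl)$ in \eqref{PS}. The choice of the generator $n$ now enters only through the factor
$$
\gamma(n)\,e(km_0n^*/q)\,(n/|n|)^j.
$$
Expand $\gamma(n)e(km_0n^*/q)$ in characters of $(\OK/q)^\times$; the coefficients have modulus at most $1$. Since \eqref{PS} does not depend on the generator, we may average over all generators. The displayed factor is then replaced by a linear combination of the values $\rho(\fn\fl)$, where $\rho$ runs over the finitely many Hecke characters modulo $q$ of frequency $j$. Hence the terms $k\ne0$ contribute to $S_1$ an amount
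\begin{equation}\label{off}
\ll\sum_\rho\sum_{\N\alpha\le A}\frac X{(\N\alpha)^2}\sum_{k\ne0}\bigg|\int_{(3)}\int_{(2)}
(\Delta X)^s\Big(\frac{\N(\alpha^2q)}{X\N k}\Big)^w\mathcal{Z}_k(1+s-w,w)\,G(s)F(s,w)\,dw\frac{ds}s\bigg|,
\end{equation}
where
$$
\mathcal{Z}_k(u,w)=\sum_{(\fl,\alpha)=1}\frac{b(\fl)\rho(\fl)}{\N\fl^{1-w}}\sum_{(\fn,\alpha)=1}\frac{a(\fn)\rho(\fn)g_k(\fn\fl)}{\N\fn^u}.
$$
All the rearrangements are justified by absolute convergence, since $|g_k(\fn)|\le\sqrt{\N\fn}$.

\begin{lemma}\label{dual}
The function $\mathcal{Z}_k(u,w)$ is holomorphic for $\Re u>\oh$. If $\Re u=\oh+\varepsilon$, $\oh\le\omega=\Re w\le2$ and $U\ge1$, then
$$
\sum_{0<\N k\le U}|\mathcal{Z}_k(u,w)|\ll(UX)^\varepsilon(1+|u|)^2H^{\omega-1/2}\,U^{1/2}(U+H)^{1/2}.
$$
\end{lemma}

\begin{proof}
We absorb the condition $(\fl,\alpha)=1$ into $b$. Write $k=k_1k_2^2$ with $k_1\in\F$. For $\fp\nmid\alpha$, $P=\N\fp$ and $f\in\{0,1,2\}$, set
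$$
S_\fp(f)=\sum_{t\ge0}a(\fp^t)\rho(\fp^t)g_k(\fp^{t+f})P^{-tu},\qquad
T_\fp(f)=S_\fp(f)-\chi_k(\fp)S_\fp(f-1),
$$
with $S_\fp(-1)=0$. Then $S_\fp(f)=\sum_{f'\le f}\chi_k(\fp^{f-f'})T_\fp(f')$. The sum over $\fn$ in $\mathcal{Z}_k$ is $\prod_{\fp\nmid\alpha}S_\fp(v_\fp(\fl))$. Consequently,
\begin{equation}\label{split}
\mathcal{Z}_k(u,w)=\sum_\fr\Big(\prod_{\fp\nmid\alpha}T_\fp(v_\fp(\fr))\Big)\sum_{\fl}\frac{b(\fr\fl)\rho(\fr\fl)}{\N(\fr\fl)^{1-w}}\chi_k(\fl),
\end{equation}
where $\fr$ is cube-free, coprime to $\alpha$, and of norm at most $H$.

For $\Re u\ge\oh$, Lemma \ref{gauss} gives the following.
\begin{itemize}
\item If $\fp\nmid k$, then $T_\fp(0)=1+a\rho\chi_k(\fp)P^{-u}$, $T_\fp(1)=-a\rho(\fp)P^{-u}$ and $T_\fp(2)=-1$.
\item If $\fp\,\|\,k$, then $T_\fp(0)=1-a\rho(\fp^2)P^{-2u}$, $T_\fp(1)=-a\rho(\fp)P^{-u}$ and $T_\fp(2)=-1$.
\item If $\fp^v\,\|\,k$ with $v\ge2$, then $\fp\mid k_2$ and $T_\fp(f)\ll v^2P^{f/2}$.
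\end{itemize}
Put $L_{k_1}(u)=\prod_{i\le r}L^q(u,\xi_i\rho\chi_{k_1})$. Since $j$ is even, each $\xi_i\rho$ has odd frequency, so $L_{k_1}$ is entire. For $\fp\nmid\alpha k$, the ratio of $T_\fp(0)$ to the Euler factor of $L_{k_1}$ is $1+O(P^{-2\Re u})$. The product in \eqref{split} is therefore holomorphic for $\Re u>\oh$. If $\fr=\fr_1\fr_2^2$ with $\fr_1\fr_2$ square-free, then on $\Re u=\oh+\varepsilon$ this product is
$$
\ll(X\N k)^\varepsilon\,|L_{k_1}(u)|\,\frac{\N\gcd(\fr_1\fr_2,k_2)}{\sqrt{\N\fr_1}}.
$$

Now fix $\fr$ and $k_2$. The sum over $\fl$ in \eqref{split} has the form $\N\fr^{-1/2}\sum_{\N\fl\le H}x_\fl\chi_{k_1}(\fl)\N\fl^{-1/2}$, where $x_\fl\ll X^\varepsilon H^{\omega-1/2}$ does not depend on $k_1$. We apply the Cauchy-Schwarz inequality and both parts of Lemma \ref{sieve} to the sum over $\N k_1\le U/(\N k_2)^2$. This bounds the sum in the lemma by
$$
\ll(UX)^\varepsilon(1+|u|)^2H^{\omega-1/2}U^{1/2}(U+H)^{1/2}
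\sum_{\N(\fr_1\fr_2)\le H}\frac1{\N(\fr_1\fr_2)}\sum_{\N k_2\le\sqrt U}\frac{\N\gcd(\fr_1\fr_2,k_2)}{\N k_2}.
$$
The last double sum is $O((UX)^\varepsilon)$.
\end{proof}

For each $k$ in \eqref{off}, move the contours to $\Re w=\omega$ and $\Re s=\omega-\oh+\varepsilon$, where $\omega=\oh$ if $\N k\le H$ and $\omega=2$ otherwise. This can be done within the convex region $\Re s>0$, $\Re w>0$, $\Re(1+s-w)>\oh$, so no pole is crossed. By \eqref{decay} and Lemma \ref{dual}, a given $\alpha$ and a dyadic range $\N k\asymp U$ contribute
$$
\ll(UX)^\varepsilon X^{1/2}(\N\alpha)^{2\omega-2}(H/U)^{\omega-1/2}(U+H)^{1/2}.
$$
Summing over $U$ and $\alpha$ shows that \eqref{off} is $\ll X^\varepsilon A^3\sqrt{XH}=X^{1-\kappa/8+\varepsilon}$. Together with \eqref{S2} and the evaluation of \eqref{diag}, this proves Proposition \ref{key}. \qed

\section{Moment calculations}\label{moments}

We now prove Proposition \ref{mollified}. We apply Proposition \ref{key}, with $\kappa=\oh-\theta$, to
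\begin{equation}\label{B}
B(d)=Q(\mathbf{V}(d))\prod_{i\le r}M^\flat_{\xi_i}(d)M^\sharp_{\xi_i}(d)\qquad(r\le2),
\end{equation}
and to products of some of its factors. The relation $\chi_d(\fp)^3=\chi_d(\fp)$, which also holds for $\XX$, lets us write $B$ with cube-free support. The factors involving primes of norm at most $z$ have total length and coefficients of size $X^{o(1)}$. The other factors have total length at most $X^{2\theta}$ and divisor-bounded coefficients. So the hypotheses of Proposition \ref{key} hold.

In the random model, $\mathbf{V}$ is a sum of independent centred vectors, each of size $O((\log_2X)^{-1/2})$. Its coordinates are uncorrelated, because $\XX(\fp)$ is symmetric. Their variances tend to $1$, by \eqref{cheb} and the identity $2(\Re\psi(\fp))^2=1+\Re\psi^2(\fp)$. Hence all its cumulants of order at least three tend to zero, and
\begin{equation}\label{EQ}
\E\,Q(\mathbf{V})\to m_Q.
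\end{equation}
By \eqref{plain}, this proves (a) for $r=0$. The mollifiers have square-free support, so \eqref{plain} and \eqref{model} also give
\begin{equation}\label{Msquare}
\langle|M^\sharp_\xi|^2\rangle\ll\prod_{z<\N\fp\le X}\Big(1+\frac1{\N\fp}\Big)\ll(\log_2X)^3,\qquad
\langle|M^\flat_\xi M^\sharp_\xi|^2\rangle\ll\log X.
\end{equation}

\subsection{Approximate functional equations}

\begin{lemma}\label{afe}
Let $d\in\F(d_0)$, and let $\xi_1,\xi_2\in\Psi$ have frequencies $m_1,m_2$.

\noindent{\rm (i)} With $G(s)=e^{s^2}$ and $\Delta=\log X$, we have $L^q(\oh,\xi_1\chi_d)=\mathcal{D}_{\xi_1}(d)+O(1/\log X)$.

\noindent{\rm (ii)} We have
$$
L^q(\oh,\xi_1\chi_d)L^q(\oh,\xi_2\chi_d)=\mathcal{D}_{\xi_1,\xi_2}(d)+\eta\,(d/|d|)^{m_1+m_2}\,\mathcal{D}_{\overline\xi_1,\overline\xi_2}(d).
$$
Here $\Delta=1$, $|\eta|=1$, and the two functions $G$ satisfy $G(0)=1$. None of these depends on $d$. If $\xi_2=\overline\xi_1$, the two terms are equal.
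\end{lemma}

\begin{proof}
The local components of $\xi_i\chi_d$ at infinity and at the primes dividing $q$ do not depend on $d$. So the completed $L$-function is
$$
\Lambda(s,\xi_i\chi_d)=(C_i\N d)^{s/2}\Gamma(s+\oh)e_i(s)L^q(s,\xi_i\chi_d)=\epsilon_i(d)\Lambda(1-s,\overline\xi_i\chi_d),
$$
where the constant $C_i>0$ and the product $e_i(s)$ of Euler factors at $\fp\mid q$ are independent of $d$.

For (i), move \eqref{defD} to $\Re s=-1$, where the functional equation gives $L^q(\oh+s,\xi_1\chi_d)\ll\N d\,(1+|s|)^2$.

For (ii), integrate $s^{-1}\prod_i\Lambda(\oh+s,\xi_i\chi_d)$ along $\Re s=3$, move to $\Re s=-3$, and apply the functional equation. The first term then has
$$
G(s)=(C_1C_2)^{s/2}\Gamma(1+s)^2\prod_ie_i(\oh+s)/e_i(\oh).
$$
The second has $\overline{G(\overline s)}$ in place of $G(s)$, and is multiplied by $\prod_i\epsilon_i(d)\overline{e_i(\oh)}/e_i(\oh)$. This factor is $1$ if $\xi_2=\overline\xi_1$.

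In general, factor $\epsilon_i(d)$ into local root numbers \cite[Sec.~3]{Ta}, using an additive character of conductor $\OK_\fp$ at every finite place. Only the factors at $\fp\mid d$ vary with $d$. There $\xi_i$ is unramified and $\chi_{d,\fp}$ is quadratic of conductor $\fp$. So the local root number is $\xi_i(\fp)\epsilon(\chi_{d,\fp})$, and $\epsilon(\chi_{d,\fp})^2=(\frac{-1}\fp)$. Hence $\epsilon_1(d)\epsilon_2(d)$ is a constant times $\xi_1\xi_2((d))(\frac{-1}d)$. On $\F(d_0)$, this is a constant times $(d/|d|)^{m_1+m_2}$.
\end{proof}

By \eqref{Msquare} and the Cauchy-Schwarz inequality, the error in Lemma \ref{afe}(i) contributes $O((\log X)^{-1/2})$ to $\langle Q(\mathbf{V})Z_\xi\rangle$. If $m_1=m_2$, the second term in Lemma \ref{afe}(ii) contributes $o(1)$ to $\langle Q(\mathbf{V})Z_{\xi_1}Z_{\xi_2}\rangle$, by Proposition \ref{key} with $j=\pm2$.

It remains to evaluate $\langle B\,\mathcal{D}_{\xi_1',\dots,\xi_r'}\rangle$, where $B$ is given by \eqref{B}, and either all $\xi_i'=\xi_i$ or all $\xi_i'=\overline\xi_i$. By independence, $\cE(s)=\cE^\flat(s)\cE^\sharp(s)$, where
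$$
\cE^\flat(s)=\E\Big[Q(\mathbf{V})\prod_{i\le r}M^\flat_{\xi_i}L^\flat(\oh+s,\xi_i'\chi_d)\Big],\qquad
\cE^\sharp(s)=\E\Big[\prod_{i\le r}M^\sharp_{\xi_i}L^\sharp(\oh+s,\xi_i'\chi_d)\Big].
$$
Here $L^\flat$ and $L^\sharp$ are the parts of the Euler product of $L^q$ with $\N\fp\le z$ and $\N\fp>z$. We write the residue in Proposition \ref{key} as an integral over the circle $|s|=1/(2\log X)$. On this circle $\Delta^s\phi(s)G(s)=1+o(1)$, so
\begin{equation}\label{circle}
\av{B\,\mathcal{D}_{\xi'_1,\dots,\xi'_r}}=\frac1{2\pi i}\oint\cE^\flat(s)\cE^\sharp(s)X^s(1+o(1))\frac{ds}s+o(1).
\end{equation}
All the estimates below are uniform for $s$ on this circle.

\subsection{The small primes}
In the random model, every fixed moment of $e^{|\cP_\xi|}$ and of $|L^\flat(\oh+s,\xi\chi_d)|$ is at most a power of $\log X$, by independence. The bound \eqref{trunc} holds in the model too. By H\"older's inequality, we may therefore replace each $M^\flat_{\xi_i}$ in $\cE^\flat(s)$ by $\Pi_{\xi_i}$, with an error $O((\log X)^{-10})$.

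Suppose that $\xi_i'=\xi_i$. With $x_\fp$ as in Lemma \ref{approx} and $P=\N\fp$, we have
$$
W_\xi:=\Pi_\xi L^\flat(\oh+s,\xi\chi_d)=\prod_{P\le z}(1+y_\fp),\qquad y_\fp=\frac{x_\fp(P^{-s}-1)}{1-x_\fp P^{-s}}.
$$
Here $y_\fp\ll|s|P^{-1/2}\log P$ and $\E y_\fp\ll|s|P^{-1}\log P$. So, for $0\le t,t'\le2$,
$$
\E\big[W_\xi^t\,\overline{W}_\xi^{\,t'}\big]=\prod_{P\le z}\Big(1+O\Big(\frac{|s|\log P}P\Big)\Big)=1+O(|s|\log z)=1+o(1).
$$
It follows that $\E|W_\xi-1|^4=o(1)$. By H\"older's inequality and \eqref{EQ}, applied to $Q$ and to $Q^2$,
\begin{equation}\label{small1}
\cE^\flat(s)=m_Q+o(1)\qquad(\xi_i'=\xi_i).
\end{equation}

The other case that we need is $Q=1$, $r=2$, $\xi_i'=\overline\xi_i$, $m_1=-m_2$ and $\xi_2\ne\overline\xi_1$. After the replacement above, $\cE^\flat(s)$ is a product over $P\le z$ of factors
$$
1+\frac{(\overline\xi_1^2+\overline\xi_2^2+\overline\xi_1\overline\xi_2+\xi_1\xi_2-\xi_1\overline\xi_2-\overline\xi_1\xi_2)(\fp)-2}P+O\Big(\frac{|s|\log P}P+\frac1{P^{3/2}}\Big).
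$$
All six characters are non-principal. So in this case
\begin{equation}\label{small2}
\cE^\flat(s)\ll(\log z)^{-2}.
\end{equation}

\subsection{The large primes}
Fourier inversion for $e^th(t)$ gives $h(t)=\int_{\mathbb{R}}\widetilde h(y)e^{-(1+iy)t}\,dy$, with $\widetilde h$ a Schwartz function. For $\mathbf{y}\in\mathbb{R}^r$, put $v_i=1+y_i\sqrt{-1}$ and $u_i=v_i/\log X$. For $\Re s>0$, we then have
\begin{equation}\label{large}
\cE^\sharp(s)=\int_{\mathbb{R}^r}\mathcal{A}(s,\mathbf{y})\prod_i\widetilde h(y_i)\,d\mathbf{y},\qquad
\mathcal{A}(s,\mathbf{y})=\E\prod_{i\le r}\frac{L^\sharp(\oh+s,\xi_i'\chi_d)}{L^\sharp(\oh+u_i,\xi_i\chi_d)}.
\end{equation}
Expanding each Euler factor of $\mathcal{A}$ to second order gives
\begin{equation}\label{ratio}
\mathcal{A}(s,\mathbf{y})=\frac{\prod_{i\le i'}L^\sharp(1+2s,\xi_i'\xi_{i'}')\prod_{i<i'}L^\sharp(1+u_i+u_{i'},\xi_i\xi_{i'})}{\prod_{i,i'}L^\sharp(1+s+u_i,\xi_i\xi_{i'}')}\prod_{P>z}\big(1+O(P^{-3/2})\big).
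\end{equation}
The last product is holomorphic and equal to $1+o(1)$ for $\Re s>-\frac18$. By analytic continuation, the first identity in \eqref{large} holds for $\Re s>-1/\log X$, $s\ne0$, with $\mathcal{A}$ given by \eqref{ratio}. In particular it holds on our circle.

Suppose that $0<|w|\le3\log_2X/\log X$. Then $|w|\log z=o(1)$, and so $L^\flat(1+w,\xi)\sim L^\flat(1,\xi)$. Since $L^\sharp=L^q/L^\flat$, we deduce that
\begin{equation}\label{rough}
L^\sharp(1+w,\xi)\sim
\begin{cases}
c_z/w&\text{if $\xi$ is principal,}\\
1&\text{otherwise,}
\end{cases}
\end{equation}
where $c_z\asymp1/\log z$ is independent of $w$. Also, whenever $\Re w\ge1/(2\log X)$, comparison with the principal character gives
$$
|L^\sharp(1+w,\xi)|^{\pm1}\ll\frac{\log X}{\log z}=(\log_2X)^3.
$$
Thus $\mathcal{A}(s,\mathbf{y})\ll(\log_2X)^{O(1)}$ for all $\mathbf{y}$, and in every case
\begin{equation}\label{crude}
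\cE^\sharp(s)\ll(\log_2X)^{O(1)}.
\end{equation}
By the rapid decay of $\widetilde h$, the range $\max_i|y_i|>\log_2X$ contributes $o(1)$ to \eqref{large}. In the remaining range, \eqref{rough} applies to every $L$-function in \eqref{ratio}.

\subsection{Proof of Proposition \ref{mollified}}
Suppose first that $\xi_i'=\xi_i$, and that either $r=1$, or $r=2$ and $\xi_2\ne\overline\xi_1$. No character in \eqref{ratio} is principal, so $\cE^\sharp(s)=h(0)^r+o(1)=1+o(1)$. By \eqref{small1}, the right side of \eqref{circle} tends to $m_Q$. This proves (a), and it proves (c) when the two frequencies are equal. When they are opposite, we must also account for the second term in Lemma \ref{afe}(ii). It contributes $o(1)$, by \eqref{circle}, \eqref{small2} and \eqref{crude}. This completes (c).

Next, let $r=2$, $\xi_2=\overline\xi_1$ and $\xi_i'=\xi_i$. Exactly four of the characters in \eqref{ratio} are principal, and the constants $c_z$ cancel. With $S=s\log X$, we obtain
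$$
\cE^\sharp(s)=\iint\frac{(S+v_1)(S+v_2)}{2S(v_1+v_2)}\,\widetilde h(y_1)\widetilde h(y_2)\,dy_1dy_2+o(1).
$$
The two terms in Lemma \ref{afe}(ii) are now equal, and
$$
\Res_{S=0}\frac{e^S(S+v_1)(S+v_2)}{S^2(v_1+v_2)}=1+\frac{v_1v_2}{v_1+v_2}=1+\int_0^\infty v_1e^{-v_1t}\,v_2e^{-v_2t}\,dt.
$$
The integral of this expression against $\widetilde h(y_1)\widetilde h(y_2)$ is $h(0)^2+\int_0^\infty h'(t)^2\,dt=1+I$. With \eqref{circle} and \eqref{small1}, this proves (b).

The first bound in (d) is in \eqref{Msquare}. For the second, repeat the last calculation with $Q=1$ and without the factors $M^\sharp$. Only the functions $L^\sharp(1+2s,\cdot)$ then remain in \eqref{ratio}. So $\cE^\sharp(s)\sim c_z/(2s)\ll(\log_2X)^3$, and \eqref{circle} gives the bound. \qed

\section{Remarks on the full Gaussian law}\label{final}

Corollary \ref{cor} settles the question of a positive proportion, but Theorem \ref{main} accounts for only half of the expected mass. The counterpart over $K$ of the conjectures in \cite{RS1,Wo} is the following.

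\begin{conj}
For every open rectangle $\mathcal{B}$, the count in Theorem \ref{main}{\rm (i)} is $(\Xi_E(\mathcal{B})+o(1))\#\F_X$.
\end{conj}

By Lemma \ref{approx}, this would follow if the upper density of the $d$ with $|Z_\psi(d)|<\delta$ tended to zero with $\delta$. We do not prove this. Our argument also does not reach the twists of an elliptic curve over $\mathbb{Q}$, since the rational integers form a thin subset of $\F$. It does apply to the abelian surfaces $A_d=\mathrm{Res}_{K/\mathbb{Q}}E_d$, because $A_d(\mathbb{Q})=E_d(K)$ and $\Sha(A_d/\mathbb{Q})\cong\Sha(E_d/K)$. For at least half of the $d\in\F$, these surfaces have rank zero over $\mathbb{Q}$ and a Tate-Shafarevich group of order $(\N d)^{1/2+o(1)}$.

\end{document}
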